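\documentclass[aps,prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{The maximal angular momentum of a traversable wormhole throat\\ and the noncommutative parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A traversable wormhole (WH) needs matter that violates the energy conditions, so the known bounds on the angular momentum of black holes do not apply to it. We bound the angular momentum $J$ of a stationary axisymmetric WH throat by its area $A$ and three moments of its energy density, with no energy condition and no slow rotation approximation. For every nonpositive density profile the bound is optimal: all smaller values of $|J|$ occur in asymptotically flat WHs. A rigidly rotating throat under tension obeys $8\pi|J|\le A$, however negative its energy density may be. For the smeared sources of noncommutative (NC) geometry we obtain an upper bound on the NC parameter $\theta$ whenever $8\pi|J|>A$. The same argument proves the area--angular momentum--charge inequality for stable black hole horizons with a negative cosmological constant, a case that earlier proofs did not reach.
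\end{abstract}

\maketitle

A traversable wormhole (WH) joins two regions of space-time through a throat that has neither a horizon nor a singularity \cite{mt,visser}. Light rays that converge on the throat must leave it diverging, and in general relativity this requires {\it exotic matter}, which violates the null energy condition (NEC) \cite{mt,hv}. Much of WH physics is concerned with how much of this matter is needed and with what it permits. Here we ask how much angular momentum it permits.

Rotating WHs were described by Teo \cite{teo}, and limits on their spin have been found in particular models. The numerical solutions supported by a phantom scalar field end at an extremal Kerr black hole (BH), and their NEC violation decreases along the way \cite{kk,ckk}. The same happens in five dimensions \cite{five}. For one family of Teo metrics, a ceiling on the spin follows if the negative energy is required not to exceed the ADM mass \cite{jaguri}.

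Noncommutative (NC) geometry brings a length $\sqrt\theta$ into the problem. It is often implemented by smearing the sources over this length while keeping Einstein's equations \cite{nss}, an approach that has been applied to WHs \cite{gl}. Abreu and Sasaki \cite{as} used a Bopp shift instead. They proposed that a rigidly rotating WH with throat radius $r_0$ and exotic mass $M$ obeys $L<r_0M/\sqrt3$, where $L$ is its angular momentum, together with $\theta<2r_0/(\sqrt3M)$. Their question is the starting point of this work, but we cannot use their derivation. It rests on the static field equations, in which the angular velocity does not appear, and its upper bound on $\theta$ is inferred from a lower bound on $\theta^2$.

For BHs much more is known. A stable axisymmetric horizon obeys $8\pi|J|\le A$ under the dominant energy condition \cite{hac,dr,jrd}. Sharp versions include charge \cite{gjr}, a cosmological constant $\Lambda>0$ \cite{grs}, or both \cite{bk}. The proofs for general stable horizons minimize a functional related to harmonic maps, and a negative energy density enters this functional with the wrong sign. Even a constant one, that is $\Lambda<0$, is an obstacle (see Sec.~4.4 of \cite{review}). In that case the expected inequality has been established for the Kerr--Newman--anti-de Sitter family and for degenerate stationary horizons \cite{hennig}, but to our knowledge not for general stable horizons. The area bounds of \cite{simon,senovilla} allow either sign of $\Lambda$ but do not involve $J$.

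We will remove this obstacle. As in \cite{dr,jrd}, we insert a test function in the stability inequality. The difference is that our test function does not depend on the metric once it is written in the area coordinate of \cite{aepv}. Its square is a quadratic polynomial, a form suggested by the near-horizon geometries of \cite{kl}. The unknown metric then drops out, and no variational problem remains. This gives the optimal bound on $J$, a mass-independent bound for rigid rotation, a bound on $\theta$, and the BH inequality for $\Lambda<0$.

\bigskip

We take $c=G=1$ and $G_{\mu\nu}=8\pi T_{\mu\nu}$, with any cosmological constant included in $T_{\mu\nu}$. Near the throat the metric is
\be\label{metric}
ds^2=-N^2dt^2+\psi^2dl^2+h_1\,dz^2+h_2\,(d\phi-\omega\,dt)^2 ,
\ee
where all functions depend on $l$ and $z$, $N$ and $\psi$ are positive, and $\phi$ has period $2\pi$. The surfaces of constant $t$ and $l$ are smooth spheres, with mean curvature $H$ in the slice $t=$ const. The sphere $\Sigma$ at $l=0$ is a {\it throat} if
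\be\label{flare}
H=0\,,\qquad \partial_lH\ge0\qquad\mbox{on }\Sigma .
\ee
We say that it {\it flares out strictly} if $\partial_lH>0$. This is the flare-out condition of \cite{hv} with an arbitrary $\psi$. It holds, for a suitable $\psi$, whenever $\Sigma$ locally minimizes area. Teo's metric is the special case in which the spheres are conformally round, with $r=r_0+l^2$. We do not assume that the two sides of the WH are identical.

Let $A=4\pi r_0^2$ be the area of $\Sigma$. We choose $z\in[-1,1]$ so that $dA=r_0^2\,dz\,d\phi$. Thus $(1+z)/2$ is the fraction of the area lying between the south pole and a given parallel. The induced metric is
\be\label{sphere}
r_0^2\left(\frac{dz^2}{q}+q\,d\phi^2\right),\qquad q(\pm1)=0\,,\qquad q'(\pm1)=\mp2\,,
\ee
where a prime means $d/dz$, $q>0$ for $|z|<1$, and the boundary conditions express regularity at the poles. The Gauss curvature is ${\cal K}=-q''/2r_0^2$, and $\Delta u=(qu')'/r_0^2$ for axisymmetric $u$. We write $\av{u}=\frac12\int_{-1}^1u\,dz$ for the mean over $\Sigma$.

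The angular momentum of the throat is its Komar integral,
\be\label{J}
J=\frac1{8\pi}\int_\Sigma X\,dA\,,\qquad X=-\frac{h_2\,\partial_l\omega}{2N\psi}\,,\qquad j\equiv\frac{8\pi J}{A}=\av{X}.
\ee
It equals the angular momentum measured at infinity when the matter outside the throat carries none, as in \cite{kk}. In general the two differ. For instance, $J=0$ if $\omega$ is even in $l$. No data on the throat can bound the value at infinity, since $\omega$ may be changed freely far away.

We need two of Einstein's equations. Let $n$ be the unit normal to the slices and $s=\psi^{-1}\partial_l$. The energy density is $\rho=T(n,n)$ and the radial tension is $\tau=-T(s,s)$. The extrinsic curvature of the slices is traceless, and on $\Sigma$ its squared norm is $2X^2/h_2+2\sigma^2$, with $\sigma=q\omega'/2N$. Let $\pm k$ be the principal curvatures of $\Sigma$ in the slice, and put $S=\sigma^2+k^2$. The Hamiltonian constraint, the Gauss equation of $\Sigma$ and the variation of the mean curvature read
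\begin{gather*}
{}^{(3)}\!R=16\pi\rho+\frac{2X^2}{h_2}+2\sigma^2,\qquad {}^{(3)}\!R_{ss}=\tfrac12\,{}^{(3)}\!R-{\cal K}-k^2,\\
\partial_lH=-\Delta\psi-\left({}^{(3)}\!R_{ss}+2k^2\right)\psi .
\end{gather*}
In terms of the operator
\be\label{D}
\cD u=-(qu')'-\left(\frac{q''}2+\frac{X^2}{q}\right)u ,
\ee
they combine into
\be\label{eqrho}
\cD\psi-r_0^2\,(8\pi\rho+S)\,\psi=r_0^2\,\partial_lH .
\ee

Next consider the timelike hypersurface $l=0$. Its scalar curvature is $\hat R=2{\cal K}-2\Delta N/N+2\sigma^2$. Its second fundamental form $\Pi$ has trace $\nu=\partial_lN/(N\psi)$, and $\Pi_{ab}\Pi^{ab}=\nu^2+2k^2-2X^2/h_2$. The Gauss equation $16\pi\tau=\hat R-\nu^2+\Pi_{ab}\Pi^{ab}$ therefore gives
\be\label{eqtau}
\cD N-r_0^2\,(8\pi\tau-S)\,N=0 .
\ee
Since $\av{N\cD\psi}=\av{\psi\cD N}$, the last two equations imply
\be\label{nec}
8\pi\av{N\psi\,(\rho-\tau)}=-\av{N\,\partial_lH+2N\psi S}.
\ee
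The symmetry $(t,\phi)\to(-t,-\phi)$ gives $T(n,s)=0$, so $\rho-\tau=T(n+s,n+s)$. We recover the known fact that a strictly flaring throat violates the NEC \cite{hv,teo}. Equations (\ref{eqrho})--(\ref{nec}) are geometric identities for the Einstein tensor. They hold for any NC deformation that yields a smooth metric of the form (\ref{metric}).

\bigskip

Equations (\ref{eqrho}) and (\ref{eqtau}) have a common structure. Each provides a smooth function $u>0$ such that
\be\label{super}
\cD u-v\,u=P\,u\,,\qquad P\ge0\,,
\ee
for some continuous functions $v(z)$ and $P(z)$. Let us see what this implies for $j$. For real numbers $a\neq0$ and $c$, define
\be\label{F}
F=(z-c)^2+a^2,\qquad f=\sqrt F .
\ee
We multiply (\ref{super}) by $F/u$ and integrate by parts, using $f'^2-u'(F/u)'=(f'-fu'/u)^2$ and $q(\pm1)=0$. The result is
\be\label{step1}
\av{q\left(f'-\frac{fu'}u\right)^2+PF}=\av{qf'^2-\frac{q''F}2-\frac{X^2F}q-vF}.
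\ee
Two more integrations by parts, with (\ref{sphere}) and $F''=2$, give
\[
-\tfrac12\av{q''F}=\tfrac12\left[F(1)+F(-1)\right]-\av q .
\]
Moreover $f'^2=1-a^2/F$. Hence the right side of (\ref{step1}) equals $\cL(F)-\av{a^2q/F+X^2F/q}$, where $\cL$ is the linear functional
\be\label{L}
\cL(G)=\tfrac12\left[G(1)+G(-1)\right]-\av{vG}.
\ee
Completing the square in $X$, we arrive at the identity
\be\label{master}
\cL(F)-2aj=\av{\frac Fq\left(X-\frac{aq}F\right)^2+q\left(f'-\frac{fu'}u\right)^2+PF}.
\ee
The right side is nonnegative, and $q$ has disappeared from the left side. The sign of $v$ has played no role.

In terms of the moments $m_i=\cL(z^i)$, namely
\be\label{moments}
m_0=1-\av v,\qquad m_1=-\av{zv},\qquad m_2=1-\av{z^2v},
\ee
Eq.~(\ref{master}) implies
\be\label{quadratic}
m_0(a^2+c^2)-2ja-2m_1c+m_2\ \ge\ \av{PF}\ \ge\ 0 .
\ee
By continuity this holds for $a=0$ too. Letting $c\to\infty$ gives $m_0\ge\av P\ge0$, and $a=c=0$ gives $m_2\ge0$. If $m_0=0$, then $j=m_1=0$. Otherwise we take $a=j/m_0$ and $c=m_1/m_0$. In both cases
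\be\label{det}
j^2\le m_0m_2-m_1^2 ,
\ee
and the inequality is strict unless $P$ vanishes identically.

Now apply this to (\ref{eqrho}), with $u=\psi$, $v=8\pi r_0^2\rho$ and $P=r_0^2(S+\partial_lH/\psi)$. We obtain our main result: {\it every throat satisfies}
\be\label{main}
\left(\frac{8\pi J}A\right)^2\le\left(1-2\int_\Sigma\rho\,dA\right)\left(1-2\int_\Sigma z^2\rho\,dA\right)-4\left(\int_\Sigma z\rho\,dA\right)^2,
\ee
{\it with strict inequality if it flares out strictly.}

The density may be replaced in (\ref{main}) by any continuous lower bound for it, because the difference only adds to $P$. Two choices are useful. First, let $\rho_-=\max(-\rho,0)$ and $\mu=\int_\Sigma\rho_-\,dA$, which is the exotic mass per unit proper length at the throat. Since $z^2\le1$,
\be\label{line}
|J|\le\frac A{8\pi}\,(1+2\mu).
\ee
Second, if $\rho\ge-\rho_0$ on the throat for a constant $\rho_0\ge0$, then
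\be\label{depth}
|J|\le\frac A{8\pi}\sqrt{(1+2\rho_0A)\left(1+\tfrac23\rho_0A\right)} .
\ee

To compare with \cite{as}, where $M$ is not defined in terms of $T_{\mu\nu}$, let $M_0=\rho_0Ar_0$ be the mass of a layer of density $\rho_0$, area $A$ and thickness $r_0$. Then (\ref{depth}) becomes
\be\label{compare}
J^2\le\frac{r_0^2M_0^2}3+\frac{2r_0^3M_0}3+\frac{r_0^4}4 .
\ee
With this choice of thickness, the expression proposed in \cite{as} is the leading term for $M_0\gg r_0$. We show next that the other two terms cannot be dropped or reduced.

\bigskip

Fix $r_0$ and any smooth profile $\rho(z)\le0$, and put $v=8\pi r_0^2\rho$. Then $m_0\ge1$ and $\cL((z-c)^2)\ge1$ for every $c$, so $m_0m_2-m_1^2>0$. Choose
\be\label{ac}
c=\frac{m_1}{m_0}\,,\qquad a=\frac{\sqrt{m_0m_2-m_1^2}}{m_0}\,,
\ee
so that $\cL(z-c)=0$ and $\cL\left(a^2-(z-c)^2\right)=0$. Let $q$ be the solution of the linear problem
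\be\label{ode}
(Fq')'+\frac{4a^2}F\,q=-2vF\,,\qquad q(-1)=0\,,\qquad q'(-1)=2 .
\ee
We must check that $q$ describes a regular sphere. In the variable $\xi=\arctan[(z-c)/a]$ the equation reads
\be\label{osc}
\frac{d^2q}{d\xi^2}+4q=-\frac{2vF^2}{a^2}\ \ge\ 0 .
\ee
Its homogeneous solutions are $g=\cos2\xi=[a^2-(z-c)^2]/F$ and $g=\sin2\xi=2a(z-c)/F$. For both of them $\cL(Fg)=0$. Green's formula then gives
\[
\Big[F(gq'-qg')\Big]_{-1}^{1}=-4\av{vFg}=-2\left[(Fg)(1)+(Fg)(-1)\right],
\]
that is, $g(1)\,[q'(1)+2]-g'(1)\,q(1)=0$. The two functions $g$ have a nonzero Wronskian, so $q(1)=0$ and $q'(1)=-2$.

To see that $q$ is positive, solve (\ref{osc}) by variation of parameters from the end $\xi_-=\xi(-1)$. The initial slope is positive, the source is nonnegative, and the kernel $\frac12\sin2(\xi-\xi')$ is nonnegative for $0\le\xi-\xi'\le\pi/2$. So $q>0$ for $0<\xi-\xi_-<\pi/2$. The same holds from the other end. The range of $\xi$ is shorter than $\pi$, hence $q>0$ for all $|z|<1$.

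Now let $X_*=aq/F$. Since $f''=a^2/f^3$, Eq.~(\ref{ode}) is equivalent to $\cD f=vf$ with $X=X_*$. The right side of (\ref{master}) then vanishes for $u=f$. As $\cL(F)=2a^2m_0$, we find
\be
\av{X_*}=a\,m_0=\sqrt{m_0m_2-m_1^2}\,.
\ee
Any $j$ that satisfies (\ref{det}) strictly is therefore obtained from $X=\lambda X_*$ with $|\lambda|<1$. For this $X$,
\[
(\cD-v)f=(1-\lambda^2)\,\frac{X_*^2}q\,f ,
\]
which is nonnegative and not identically zero. Integrating against the positive lowest eigenfunction of $\cD-v$ shows that the lowest eigenvalue is positive. Small and large multiples of that eigenfunction are then a subsolution and a supersolution of
\be\label{psi0}
(\cD-v)\,\psi_0=\frac2{\psi_0}
\ee
on the sphere (\ref{sphere}). Monotone iteration gives a smooth, positive, axisymmetric solution $\psi_0$.

Finally, let $\chi(l)\in[0,1]$ be a smooth function of compact support that equals $1$ near $l=0$, and let $\Omega$ be any constant. For $-\infty<l<\infty$ we define
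\begin{gather}
ds^2=-dt^2+\psi^2dl^2+(r_0^2+l^2)\left[\frac{dz^2}{\tilde q}+\tilde q\,(d\phi-\omega\,dt)^2\right],\label{wh}\\
\psi=\chi\psi_0+1-\chi\,,\qquad \tilde q=\chi q+(1-\chi)(1-z^2)\,,\nonumber\\
\omega=\chi\left(\Omega-\frac{2\lambda a\,\psi_0\,l}{r_0^2F}\right)+(1-\chi)\,\frac{2J}{l^3}\,.\nonumber
\end{gather}
This metric is smooth, because $\tilde q$ obeys the conditions in (\ref{sphere}) for every $l$. It has two asymptotically flat ends, each with angular momentum $J$. The curves with $z$ constant, $d\phi=\omega\,dt$ and $\psi\,dl/dt=\pm1/2$ are timelike and pass from one end to the other.

The mean curvature of the spheres is $H=2l/[\psi\,(r_0^2+l^2)]$, so $l=0$ is a strictly flaring throat. On it $S=0$, and (\ref{J}) returns $X=\lambda X_*$. Comparing (\ref{eqrho}) with (\ref{psi0}) shows that its energy density is the prescribed $\rho$. As in \cite{mt,teo}, the source is defined by Einstein's equations.

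We have thus proved the converse of (\ref{main}). {\it Given $A>0$ and a smooth profile $\rho(z)\le0$, an asymptotically flat traversable WH whose strictly flaring throat has area $A$, density $\rho$ and angular momentum $J$ exists if and only if (\ref{main}) holds strictly.} A constant profile shows that (\ref{depth}) and (\ref{compare}) are optimal. Even profiles concentrated near the poles show that (\ref{line}) is optimal.

\bigskip

Let us turn to rigid rotation, the case considered in \cite{as}. An angular velocity that is constant everywhere can be removed by $\phi\to\phi+\omega t$, so we only require it to be constant on the throat. We call a throat {\it rigid} if $\omega'=0$ and $k=0$ on it. The second condition is automatic in Teo's metric.

For a rigid throat $S=0$, and (\ref{eqtau}) has the form (\ref{super}) with $u=N$, $v=8\pi r_0^2\tau$ and $P=0$. Therefore (\ref{main}) holds with $\tau$ in place of $\rho$. If $\tau\ge0$, then $m_0\ge0$ and $0\le m_2\le1$, so $j^2\le m_0$. In other words, {\it a rigid throat with $\tau\ge0$ satisfies}
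\be\label{tension}
\left(\frac{8\pi J}A\right)^2+2\int_\Sigma\tau\,dA\le1 ,
\ee
{\it and in particular $|J|\le r_0^2/2$, whatever its energy density.}

Equality holds at both ends of the range of $|j|$. Every Morris--Thorne throat has $j=0$ and $\tau=1/(8\pi r_0^2)$. At the other end, take $v=0$ in (\ref{ode}), which gives $F=1+z^2$ and $q=2(1-z^2)/(1+z^2)$. In (\ref{wh}) set $\psi_0=1$, insert the lapse $N=\chi f+1-\chi$, and choose $\partial_l\omega$ at the throat so that $X=X_*$. This rigid throat flares out strictly and has $j=1$, while $\tau=0$ by (\ref{eqtau}).

Inequality (\ref{tension}) applies to the symmetric rotating Ellis WHs of \cite{kk}. Their throats are rigid, and the gradient of the phantom field is nonzero and normal to the throat. Hence $\tau=-\rho>0$ there, and
\be\label{ellis}
0<\int_\Sigma|\rho-\tau|\,dA\le1-\left(\frac{8\pi J}A\right)^2 .
\ee
For these solutions $J$ is also the angular momentum at infinity. So none of them can reach the extremal Kerr ratio $8\pi|J|/A=1$, and the NEC violation integrated over the throat must tend to zero as this ratio is approached. This agrees with the trend found numerically in \cite{kk} for a volume integral of the violation.

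\bigskip

We now introduce noncommutativity in the manner of \cite{nss,gl}, where a point mass is replaced by a Gaussian. Suppose that the energy density is a superposition of such sources,
\be\label{smear}
\rho(x)=\int\frac{e^{-d(x,y)^2/4\theta}}{(4\pi\theta)^{3/2}}\;dm(y) .
\ee
Here $m$ is a signed mass distribution whose negative part has total mass $M$, the exotic mass. The distance $d$ may be defined in any way, and the position and shape of the distribution are arbitrary. The exponential never exceeds $1$, so $\rho\ge-M/(4\pi\theta)^{3/2}$ everywhere. Then (\ref{depth}) gives
\be\label{ncJ}
J^2\le\frac{r_0^4}4\,(1+\eta)\left(1+\frac\eta3\right),\qquad \eta=\frac{Mr_0^2}{\sqrt\pi\,\theta^{3/2}}\,.
\ee
This is a bound on the angular momentum in terms of $r_0$, $M$ and $\theta$. It can be rewritten as $(\eta+2)^2\ge1+3j^2$. Consequently, {\it if a throat with the source (\ref{smear}) has $|J|>r_0^2/2$, then}
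\be\label{nctheta}
\theta^{3/2}\le\frac{M\,r_0^4}{\sqrt\pi\left(\sqrt{r_0^4+12J^2}-2r_0^2\right)}\,.
\ee

For $|J|<r_0^2/2$ the energy density at the throat gives no such restriction, because (\ref{wh}) contains examples with $\rho=0$ there. We do not claim that (\ref{nctheta}) is optimal among Gaussian sources. Indeed, suppose in addition that each unit Gaussian integrates over $\Sigma$ to at most $(4\pi\theta)^{-1/2}$, as it does over a plane in flat space. Then $\mu\le M/\sqrt{4\pi\theta}$, and (\ref{line}) gives $|j|\le1+M/\sqrt{\pi\theta}$, which is stronger than (\ref{ncJ}) when $r_0^2\gg\theta$.

\bigskip

The identity (\ref{master}) used only (\ref{sphere}) and (\ref{super}), so it applies to BHs as well. Let $\Sigma$ be an axisymmetric marginally outer trapped sphere in axisymmetric Einstein--Maxwell initial data. We now display the cosmological constant $\Lambda$ separately, and allow it to have either sign. The data need not be stationary or maximal. Let $K$ be their extrinsic curvature and $Y$ the restriction of $K(s,\cdot)$ to $\Sigma$.

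The stability operator of $\Sigma$ is \cite{ams}
\be\label{mots}
\varphi\mapsto-\Delta\varphi+2Y\!\cdot\!\nabla\varphi+\left({\cal K}-\Lambda-U+{\rm div}\,Y-|Y|^2\right)\varphi ,
\ee
where $U$ is $8\pi T(n,n+s)$ plus half the squared norm of the outgoing null shear. If the nonelectromagnetic matter obeys the dominant energy condition, then $U\ge E^2+B^2$, where $E$ and $B$ are the normal components of the electric and magnetic fields (see, e.g., \cite{bk}). The horizon is {\it stable} if the principal eigenvalue of (\ref{mots}) is nonnegative. The principal eigenfunction $\varphi$ is positive and unique up to scale, hence axisymmetric.

Write $Y=d\alpha+X\,d\phi$, with $\alpha$ and $X$ functions of $z$, and let $j=\av X$. The derivative terms and the $Y$ terms in (\ref{mots}) together equal $-(\nabla-Y)^2\varphi$. The substitution $\varphi=e^\alpha u$ therefore removes $\alpha$, and $u$ satisfies (\ref{super}) with
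\be
v=\Lambda r_0^2+|W'|^2,\qquad W'=r_0\,(E+iB).
\ee
We fix the constant in the complex potential $W$ by $W(1)=-W(-1)\equiv w$. Then $|w|^2=Q^2/r_0^2$, where $Q^2$ is the sum of the squared electric and magnetic charges. The total angular momentum ${\cal J}$, which includes the electromagnetic part \cite{gjr,bk}, is given by
\be
\frac{8\pi{\cal J}}A=j-\av{{\rm Im}\,(\bar WW')}.
\ee
The opposite orientation convention amounts to conjugating $W$ and does not affect what follows.

With $\zeta=z-c-ia$, direct expansion gives
\[
F\,|W'|^2+2a\,{\rm Im}\,(\bar WW')=|(\zeta W)'|^2-\left[(z-c)\,|W|^2\right]'.
\]
The mean of the last derivative is $|w|^2$. By the Cauchy--Schwarz inequality,
\[
\av{|(\zeta W)'|^2}\ge\left|\av{(\zeta W)'}\right|^2=(a^2+c^2)\,|w|^2 .
\]
Inserting these relations in $\cL(F)-2aj\ge0$ and taking $c=0$, we find
\be
\left(1-\Lambda r_0^2-|w|^2\right)a^2-2a\,\frac{8\pi{\cal J}}A+\left(1-\frac{\Lambda r_0^2}3+|w|^2\right)\ge0
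\ee
for all real $a$. The discriminant cannot be positive. Hence {\it every stable axisymmetric horizon of spherical topology, with the nonelectromagnetic matter obeying the dominant energy condition, satisfies}
\be\label{ads}
{\cal J}^2+\frac{Q^4}4\le\frac{A^2}{64\pi^2}\left[\left(1-\frac{\Lambda A}{4\pi}\right)\left(1-\frac{\Lambda A}{12\pi}\right)-\frac{2\Lambda Q^2}3\right]
\ee
{\it for every real $\Lambda$.} For $\Lambda\ge0$ this is the inequality of \cite{gjr,grs,bk}. The new case is $\Lambda<0$. It is sharp, because extremal Kerr--Newman--anti-de Sitter horizons give equality \cite{hennig,review}.

\bigskip
\bigskip

In conclusion, the angular momentum of a WH throat is limited by its area and by three moments of its energy density, through (\ref{main}). For nonpositive densities there is no further restriction, so the bound cannot be improved without assuming more about the source. A throat can exceed the Kerr value $A/8\pi$ only if it carries a negative mass per unit length of magnitude at least $(|j|-1)/2$. If it is rigid, it must also be under radial pressure somewhere. Noncommutativity limits the density that a given exotic mass can reach, and this turns the bound on $J$ into the bound (\ref{nctheta}) on $\theta$.

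Several questions remain. The WHs (\ref{wh}) are not derived from a matter Lagrangian, and we have not studied their dynamical stability. One may ask which field theories come close to (\ref{main}), and what the best constant is for Gaussian sources. It is also natural to look for an analogue of (\ref{master}) in five dimensions with two rotational symmetries. It would have to be consistent with the approach to the extremal Myers--Perry solution seen in \cite{five}.

\end{document}
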